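# Induction entails recursion: a short proof of Paulson's theorem on well-founded relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paulson derived well-founded induction and recursion in Martin-Löf's type theory for eight constructions on relations, and characterized the well-founded relations by W-types. We give a short proof of all these results in the same theory. There are two simplifications. First, every induction operator automatically satisfies the recursion equation, as one sees by giving the induction step a second type. This answers a question of Paulson for the given operator itself. Second, the hardest construction, lexicographic exponentiation, needs only one well-founded induction, whose hypothesis is used twice. No accessibility predicate is needed.

## 1. Introduction

### Setting

We work in the theory of Paulson [1]: extensional Martin-Löf type theory with lists, W-types and subset types. Propositions are types, so "or" means $+$ and "some" means $\Sigma$. Terms carry no type annotations. Every true equation has the proof $\mathsf{eq}$, and pointwise equal functions are equal. Relations need not be transitive, decidable or proof-irrelevant.

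We use two facts about subset types.

* If $t\in X$ and $B(t)$ holds, then $t\in\{v\in X\mid B(v)\}$.
* If $t\in\{v\in X\mid G\to p(v)=q(v)\}$, then $t\in X$, and $p(t)=q(t)$ whenever $G$ holds. The same is true with the guard $G$ omitted.

The first is the introduction rule of [1, §2]. The second is the elimination rule, applied to the terms $v$ and $\mathsf{eq}$. Neither term mentions the hidden proof, so the rule's side condition is met.

For a relation $\prec$ on $A$ and a family of types $P$ over $A$, put

$$\mathrm{Prog}(P)\;=\;\prod_{a\in A}\Big(\prod_{b\in A} b\prec a\to P(b)\Big)\to P(a).$$

We call $P$ *progressive* if this type has an element. An *induction operator* is a single expression $\mathsf{ind}$ such that, in every context and for every $P$,

$$s\in \mathrm{Prog}(P),\ a\in A\quad\Longrightarrow\quad \mathsf{ind}(s,a)\in P(a).$$

We call $\prec$ *inductive* if it has an induction operator. Following [1, §4], we call it *well-founded* if it has one that also satisfies the recursion equation

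$$\mathsf{ind}(s,a)\;=\;s\,a\,\big(\lambda b\,r.\ \mathsf{ind}(s,b)\big)\ \in P(a).\tag{R}$$

This is the form of the equation proved in [1, §§6–13]. It converts to the **wfrec** notation by abstraction and application.

### The theorem

**Theorem (Paulson).**

**A.** *The order $<$ on $\mathbb N$ and the immediate subtree relation on any W-type are well-founded. Well-foundedness is preserved by subrelations, inverse images, transitive closure, disjoint sums, dependent lexicographic products and lexicographic exponentiation.*

**B.** *A relation is well-founded if and only if it is logically equivalent to an inverse image of the immediate subtree relation on a W-type.*

Each construction is defined below, where it is treated.

### Previous proofs

For each of the eight constructions, Paulson builds an induction operator and then verifies (R) separately. He asks whether the second step always follows from the first, remarking that "this seems impossible to prove" [1, §16.2].

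The standard modern route uses the accessibility predicate [2, 3]. One adds or encodes an inductive family $\mathrm{Acc}$, defines a new operator by recursion on its proofs, and obtains (R) by showing that the choice of proof does not matter. See [4] and [5, §10.3]. This produces *some* operator satisfying (R), but says nothing about an operator already given.

Exponentiation is the one difficult construction. Cornes's Coq formalization [6] follows Paulson's argument. The shortest proof I know is Mathlib's [7]. It uses an induction on the accessibility of the head of a list, with a nested induction on the accessibility of the tail. For recent work on descending lists as ordinal exponentials, see [8].

### What is new

1. **Every induction operator satisfies (R)** (Proposition 2). The proof constructs no accessibility predicate, no partial solutions and no second recursion operator. In particular, it replaces all eight of Paulson's verifications.
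2. **Exponentiation needs one well-founded induction** (Proposition 4). The inner induction is replaced by a second use of the outer hypothesis.

| | Paulson | Accessibility route | This paper |
|---|---|---|---|
| Equation (R) | Eight verifications | An inductive family, a new operator and an irrelevance lemma | One induction, for the given operator |
| Exponentiation | An induction over the transitive closure, four list inductions and four list lemmas | Two nested well-founded inductions | One well-founded induction |

I have not found either argument in the literature, but both have ancestors. Retyping a polymorphic term to learn about its value is the idea of parametricity [9], here carried out inside the theory. The second argument adapts Gentzen's jump [10] (compare [1, §12.3]) and the identity $2^{\alpha+1}=2^\alpha+2^\alpha$.

The elementary inductions are standard, and the "only if" half of B is Paulson's argument. They are included so that the proof is complete. The appendices record routine encodings and a variant without subset types. The proofs have not been machine-checked.

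## 2. Induction entails recursion

As in [1, §9], all we need of the transitive closure $\prec^+$ is

$$b\prec^+a\iff b\prec a,\ \text{ or }\ b\prec^+c\prec a\text{ for some }c.\tag{T}$$

**Lemma 1.** *If $\prec$ is inductive, so is $\prec^+$.*

*Proof.* Let $P$ be $\prec^+$-progressive, and put $Q(a)=\prod_b\, b\prec^+a\to P(b)$. Then $Q(a)$ implies $P(a)$. If $Q(c)$ holds for all $c\prec a$, then so does $P(c)$, and (T) gives $Q(a)$. Thus $Q$ holds everywhere by $\prec$-induction, and so does $P$. ∎

**Proposition 2.** *Every induction operator satisfies* (R).

*Proof.* Fix $s\in\mathrm{Prog}(P)$, and name the two sides of (R):

$$f(a)=\mathsf{ind}(s,a),\qquad F(a)=s\,a\,(\lambda b\,r.\ f(b)).$$

Let $G(a)$ say that $f(b)=F(b)$ for all $b\prec^+a$. By Lemma 1, it suffices to show that $G(a)$ implies $f(a)=F(a)$. So it suffices to show that $f(a)$ belongs to

$$P'(a)=\{\,v\in P(a)\mid G(a)\to v=F(a)\,\}.$$

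Let $s'=\lambda a\,h.\ s\,a\,(\lambda b\,r.\ h\,b\,r)$ be the $\eta$-expansion of $s$. We claim that $s'\in\mathrm{Prog}(P')$.

Take $a\in A$ and $h\in\prod_b\, b\prec a\to P'(b)$. Each $h\,b\,r$ lies in $P(b)$, so $v=s\,a\,(\lambda b\,r.\ h\,b\,r)$ lies in $P(a)$. Now assume $G(a)$. For every $r\in b\prec a$, (T) gives both $G(b)$ and $f(b)=F(b)$. Since $h\,b\,r\in P'(b)$, we obtain

$$h\,b\,r=F(b)=f(b).$$

Hence $v=F(a)$. This shows that $v\in P'(a)$ and proves the claim.

The induction rule for $P'$ gives $\mathsf{ind}(s',a)\in P'(a)$. But $s'=s$ in $\mathrm{Prog}(P)$, so $\mathsf{ind}(s',a)=f(a)$ in $P(a)$. Therefore $f(a)\in P'(a)$. ∎

## 3. Proof of part A

By Proposition 2, it remains to prove induction for each construction. In each case we assume that $P$ is progressive and show that it holds everywhere. The resulting term is an induction operator, because $P$ occurs only in the types of the derivation and never in its terms.

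Transitive closure is Lemma 1. W-types are treated in §4.

**Natural numbers.** Here $m<0$ is empty, and $m<n+1$ means $m=n$ or $m<n$. Put $Q(n)=\prod_m\, m<n\to P(m)$. Then $Q(0)$ is vacuous. Also $Q(n)$ gives $P(n)$, and hence $Q(n+1)$. So $Q$ and $P$ hold everywhere.

**Subrelations and inverse images.** Both are cases of a map $\varphi:X\to A$, with $A$ inductive, such that $x'\prec_X x$ implies $\varphi x'\prec\varphi x$. Put $Q(a)=\prod_x(\varphi x=a)\to P(x)$. Suppose that $Q$ holds at the predecessors of $a$, and that $\varphi x=a$. For each $x'\prec_X x$ we have $Q(\varphi x')$, hence $P(x')$. So $P(x)$ holds. By induction, $Q$ holds everywhere, and so does $P$.

The next three cases share one observation.

**Lemma 3.** *Let $Q$ be progressive on $X$, and let $j:Y\to X$. Suppose that, for all $y$, each predecessor of $j(y)$ either satisfies $Q$ or equals $j(y')$ for some $y'\prec_Y y$. Then $Q\circ j$ is progressive on $Y$.*

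*Proof.* If $Q(j(y'))$ holds for all $y'\prec_Y y$, then every predecessor of $j(y)$ satisfies $Q$. Hence so does $j(y)$. ∎

**Disjoint sums.** The relation on $A+B$ keeps the two given relations and puts $A$ below $B$. By Lemma 3, $P\circ\mathsf{inl}$ is progressive, so it holds everywhere. By Lemma 3 again, the same is then true of $P\circ\mathsf{inr}$.

**Lexicographic products.** On $\sum_{a\in A}B(a)$, the relation $\langle a',y'\rangle\prec\langle a,y\rangle$ means that $a'\prec a$, or that $a'=a$ and $y'\prec_{B(a)}y$. We prove $\prod_y P\langle a,y\rangle$ by induction on $a$. By the induction hypothesis, Lemma 3 applies to $j(y)=\langle a,y\rangle$. Induction on $B(a)$ finishes the step.

**Lexicographic exponentiation.** Let $L=\mathrm{List}(A)$, and write $a::x$ for $\mathsf{cons}(a,x)$. The lexicographic relation $\lhd$ satisfies

$$(u\lhd[\,])=\bot,\qquad([\,]\lhd a::y)=\top,$$

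$$(b::x\lhd a::y)\;=\;(b\prec a)+\big((b=a)\times(x\lhd y)\big).$$

Let $D(u)$ say that $u$ is *descending*: each entry after the first is $\prec$ the entry before it. The exponential is $\mathrm{Pow}(A)=\sum_{u\in L}D(u)$, ordered by $\lhd$ on first components.

Define a relation on all of $L$ by

$$u\sqsubset w\iff D(u)\text{ and }u\lhd w.$$

The projection $\mathrm{Pow}(A)\to(L,\sqsubset)$ preserves the relation, so it suffices to treat $\sqsubset$. The meaning of "descending" gives

$$D(a::x)\ \Longrightarrow\ x\sqsubset[a].\tag{1}$$

Splitting on whether $u$ is empty, and using (1), we also get

$$u\sqsubset[a]\ \Longrightarrow\ u=[\,],\ \text{ or }\ u=b::x\text{ with }b\prec a\text{ and }x\sqsubset[b];\tag{2}$$

$$u\sqsubset a::y\ \Longrightarrow\ u\sqsubset[a],\ \text{ or }\ u=a::x\text{ with }x\sqsubset y.\tag{3}$$

Informally, the descending lists that begin with $a$ form a second copy of the lists below $[a]$, placed after the first. We use the induction hypothesis once for each copy.

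**Proposition 4.** *If $\prec$ is inductive on $A$, then $\sqsubset$ is inductive on $L$.*

*Proof.* Let $P$ be $\sqsubset$-progressive. Call a function $k\in L\to L$ *good* if $P\circ k$ is progressive. For good $k$ we have $P(k[\,])$, since $[\,]$ has no predecessors. We prove by induction on $a$:

$$H(a):\qquad P(k(a::x))\ \text{ for every good }k\text{ and every }x\sqsubset[a].$$

Assume $H(b)$ for all $b\prec a$. By (2),

$$P(k\,u)\ \text{ for every good }k\text{ and every }u\sqsubset[a].\tag{$*$}$$

Let $k$ be good, and put $k'(x)=k(a::x)$. By (3) and $(*)$ for $k$, Lemma 3 applies to $Q=P\circ k$ and $j(x)=a::x$. Thus $k'$ is good. Now $(*)$ for $k'$ is exactly what $H(a)$ requires of $k$. This completes the induction.

The identity function is good. By $H$ and (1), $P$ therefore holds on all descending lists. Every $\sqsubset$-predecessor is descending, so progressiveness gives $P$ on all of $L$. ∎

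The statement $H(a)$ quantifies over functions on lists, not over predicates. It is therefore an ordinary type, and forming it needs no universe.

## 4. W-types and part B

This section is independent of §§2–3. On $W=\mathsf W_{c\in C}B(c)$, the immediate subtree relation is

$$w\prec_W\sup(c,t)\;=\;\{\,y\in B(c)\mid w=t(y)\,\}.$$

**If.** Suppose only that $\rho:A\to W$ is such that $b\prec a$ implies $\rho b\prec_W\rho a$. Given $s\in\mathrm{Prog}(P)$, define $g(w)\in\prod_a(\rho a=w)\to P(a)$ by structural recursion on $w$:

$$g(\sup(c,t))\,a\,e\;=\;s\,a\,\big(\lambda b\,r.\ g(t(y_{b,r}))\,b\,\mathsf{eq}\big).$$

Here $y_{b,r}$ is the branch supplied by $\rho b\prec_W\rho a=\sup(c,t)$, so that $t(y_{b,r})=\rho b$.

Put $\mathsf{ind}(s,a)=g(\rho a)\,a\,\mathsf{eq}$. The right side of the display is then $s\,a\,(\lambda b\,r.\ \mathsf{ind}(s,b))$. Since every tree has the form $\sup(c,t)$, equation (R) follows.

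Taking $\rho$ to be the identity shows that $\prec_W$ is well-founded, which completes part A.

**Only if.** Let $\prec$ be well-founded, and put $W=\mathsf W_{a\in A}\sum_c c\prec a$. By (R), there is $\rho:A\to W$ with

$$\rho a=\sup\big(a,\ z\mapsto\rho(\mathsf{fst}\,z)\big).$$

An element of $\rho b\prec_W\rho a$ is thus a pair $\langle c,r\rangle$ with $r\in c\prec a$ and $\rho b=\rho c$. Comparing root labels, $\rho b=\rho c$ holds exactly when $b=c$. Hence $\rho b\prec_W\rho a$ is logically equivalent to $b\prec a$. This proves the theorem. ∎

## Appendix A. Two routine encodings

**Transitive closure.** One may use Paulson's definition by finite powers. The following definition works for an arbitrary type $A$, with no size assumption.

Let $E=\sum_{x,y}x\prec y$, with projections $\mathsf{lo}$ and $\mathsf{hi}$ to $x$ and $y$. Write $\oplus$ for append. For $e\in\mathrm{List}(E)$, let $C(b,e,a)$ be the equation

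$$a::\mathsf{map}\ \mathsf{lo}\ e\;=\;(\mathsf{map}\ \mathsf{hi}\ e)\oplus[b].$$

Comparing heads and tails, $C(b,[\,],a)$ is equivalent to $a=b$. Likewise, $C(b,\varepsilon::e,a)$ is equivalent to $a=\mathsf{hi}\,\varepsilon$ together with $C(b,e,\mathsf{lo}\,\varepsilon)$. Define

$$b\prec^+a\;=\;\sum_{c,e}C(b,e,c)\times(c\prec a).$$

The two alternatives in (T) correspond to $e$ being empty or nonempty.

**Fact (1).** If $D$ is defined from the front of the list, (1) is immediate. Paulson defines it from the rear:

$$D([\,])=D([a])=\top,\qquad D(u\oplus[b,c])=(c\prec b)\times D(u\oplus[b]).$$

For this encoding, (1) takes a routine induction on $x$ from the rear. It is immediate when $x$ has at most one entry. If $x=u\oplus[b,c]$, then $D(a::x)$ gives $c\prec b$ and $D(a::u\oplus[b])$. By the induction hypothesis, $u\oplus[b]$ is descending and its head is $\prec a$. Both properties pass to $x$.

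## Appendix B. Without subset types

Proposition 2 uses subset types and the fact that $\mathsf{ind}$ does not mention $P$. The theorem itself needs neither. If $\mathsf{ind}$ may depend on $P$, or if subset types are absent, the classical method of partial solutions (see [11]) gives *some* solution of (R). For completeness, here is that argument for proof-relevant relations.

Write $\iota r\in b\prec^+a$ for the proof obtained from $r\in b\prec a$. From $r\in c\prec b$ and $p\in b\prec^+a$ we obtain $r\cdot p\in c\prec^+a$, by (T) and induction on $a$.

Fix $s\in\mathrm{Prog}(P)$. An *attempt below $a$* is a function $g\in\prod_b\, b\prec^+a\to P(b)$, paired with a proof that

$$g\,b\,p=s\,b\,(\lambda c\,r.\ g\,c\,(r\cdot p))\quad\text{for all }b,p.$$

Its *value* is $\mathrm{val}(g)=s\,a\,(\lambda b\,r.\ g\,b\,(\iota r))\in P(a)$.

By induction on $b$, any two attempts, possibly below different points, satisfy $g\,b\,p=g'\,b\,p'$ for all $p,p'$. Hence $g\,b\,p=\mathrm{val}(h)$ for every attempt $h$ below $b$. So, given an attempt $h$ below $b$ and attempts $h_{c,r}$ below $c$ for all $r\in c\prec b$,

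$$\mathrm{val}(h)=s\,b\,(\lambda c\,r.\ \mathrm{val}(h_{c,r})).\tag{4}$$

If we have attempts $h_{b,p}$ below $b$ for all $p\in b\prec^+a$, then (4) says that $\lambda b\,p.\ \mathrm{val}(h_{b,p})$ is an attempt below $a$. By Lemma 1, there is an attempt $h_a$ below every $a$. By (4) again, $a\mapsto\mathrm{val}(h_a)$ solves (R).

The rest of the proof is unchanged, with $\Sigma$ in place of the subset type in $\prec_W$. All the families we use are small when the data are small. Thus the constructions also give operations on Paulson's universe $\mathrm{WF}_0$ of small well-founded relations [1, §4].
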